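\documentclass[12pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\A{{\mathcal A}}

\title[Variational estimates for spherical partial sums]{Variational estimates for spherical partial sums \\ on trees and rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $L^2$ bounds for the maximal and the variation norm Carleson operators of the Laplacian on homogeneous trees and on rank one symmetric spaces of noncompact type, with no assumption of radial symmetry. On trees the bounds hold for all square summable functions. On symmetric spaces they hold on every bounded part of the spectrum, and on the whole spectrum after the loss of a logarithm of the frequency. The constants do not depend on the degree or on the dimension. The Euclidean counterparts of these estimates are open.
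\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a rank one Riemannian symmetric space of noncompact type, for instance the hyperbolic space $\H^n$, or more generally a Damek--Ricci space. We normalize the metric as in Appendix~\ref{s.reduction}. Let $L$ be the positive Laplace--Beltrami operator, shifted so that its spectrum is $[0,\infty)$. The spherical partial sums of the inverse Fourier transform on $X$ are
\begin{equation}\label{e.SR}
S_Rf := 1_{[0,R]}(\sqrt L)f , \qquad R\ge 0 .
\end{equation}
For $r>2$ we measure their oscillation at a point $x$ by
\begin{equation}\label{e.Vr}
V_rf(x) := \sup_{K,\ R_0<\dots<R_K}\Big(\sum_{j=1}^K |S_{R_j}f(x)-S_{R_{j-1}}f(x)|^r\Big)^{1/r} .
\end{equation}
Since $S_0=0$, this dominates the spherical Carleson operator $\sup_R|S_Rf|$. Only $L^2$ bounds are in question, as a single projection $S_R$ with $R>0$ is unbounded on $L^p$ for $p\ne2$, see \cite{cs1974}.

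Our main result is the following.

\begin{theorem}\label{t.main}
Let $r>2$. There is a constant $C_r$, depending only on $r$, such that
\begin{equation}\label{e.main}
\|V_rf\|_{L^2(X)} \le C_r\,\big\|\log(2+\sqrt L)f\big\|_{L^2(X)} .
\end{equation}
If $f=1_{[\Lambda,\Lambda+H]}(\sqrt L)f$ for some $\Lambda\ge0$ and $H>0$, then
\begin{equation}\label{e.window}
\|V_rf\|_{L^2(X)} \le C_r \log\big(2+H\log(2+\Lambda+H)\big)\,\|f\|_{L^2(X)} .
\end{equation}
\end{theorem}

In particular the spherical Carleson operator is bounded on $L^2(X)$ over every bounded range of radii.

On the real line, boundedness of the maximal operator is the Carleson--Hunt theorem \cite{carleson1966,hunt1968}, and boundedness of $V_r$ is due to Oberlin, Seeger, Tao, Thiele and Wright \cite{osttw2012}. On $\R^n$ with $n\ge2$, the $L^2$ boundedness of the maximal operator is a long standing open problem. By dilation invariance, it would follow from the Euclidean version of either \eqref{e.main} or \eqref{e.window}.

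Two kinds of results were available in higher dimensions. The first concerns radial functions, which were treated by Kanjin \cite{kanjin1988} and Prestini \cite{prestini1988} on $\R^n$, and by Meaney and Prestini \cite{mp1994,mp1995} on rank one symmetric spaces. The second gives almost everywhere convergence for general functions under a logarithmic Sobolev condition as in \eqref{e.main}, see Carbery and Soria \cite{cs1988} and also \cite{cmp2006,mmp2007}. These arguments control the oscillation inside short spectral intervals only on compact sets. To our knowledge, no bound in $L^2(X)$ was known for general $f$, even when the spectrum of $f$ lies in $[1,2]$.

For the discrete counterpart of $X$ we solve the problem completely. Let $T_q$ be the homogeneous tree in which every vertex has $q+1$ neighbors, and let $\A$ be its adjacency operator. The Laplacian of $T_q$ is an affine function of $\A$. Define $V_r$ by \eqref{e.Vr}, now with $S_R=1_{(-\infty,R]}(\A)$ and $R\in\R$.

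\begin{theorem}\label{t.tree}
Let $r>2$ and $q\ge2$. Then $\|V_rf\|_{\ell^2(T_q)}\le C_r\|f\|_{\ell^2(T_q)}$ for every $f$, with $C_r$ depending only on $r$.
\end{theorem}

The method also gives a convergence criterion that requires smoothness along one family of horospheres and none across it. Write $X=\R\times N$ in horospherical coordinates $(u,z)$, and let $B$ be the positive Laplacian of $N$, acting in the variable $z$ (see Appendix~\ref{s.reduction}).

\begin{theorem}\label{t.horo}
Let $r>2$ and $u_0\in\R$. Then
$$\|V_rf\|_{L^2(\{u\le u_0\})}\le C_{r,u_0}\|\log(2+B)f\|_{L^2(X)} .$$
Consequently $S_Rf\to f$ almost everywhere as $R\to\infty$ whenever $\log(2+B)f\in L^2(X)$.
\end{theorem}

In the upper half space model of $\H^n$, with $\widehat f$ the Fourier transform in the horizontal variables, this hypothesis reads
$$\int_0^\infty\int_{\R^{n-1}}\log^2(2+|\xi|)\,|\widehat f(\xi,y)|^2\,d\xi\,\frac{dy}{y^n}<\infty .$$

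We do not remove the logarithm from \eqref{e.main}, and we do not prove almost everywhere convergence for every $f\in L^2(X)$. At high frequencies $X$ is nearly flat, so these questions are presumably at least as hard as the Euclidean ones.

\section{Outline of the proof}

A wave on $X$ or on $T_q$ comes in from infinity, turns around, and leaves again. Away from the turning point it is a free wave on the line, with values in a space of functions on the boundary. This is the translation representation of Lax and Phillips \cite{lp1979}. It turns $S_R$ into a partial Fourier integral in one variable, to which the theorem of \cite{osttw2012} applies at every boundary point.

A unitary equivalence does not by itself transport a maximal inequality. Our observation is that the map leading back from the free wave to the function can be taken to be a \emph{positive} contraction. On a tree it is a conditional expectation, and the representation is exact (Section~\ref{s.tree}). On $X$ it is a heat operator on the horosphere, and there is a remainder, which lives near the turning point.

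The turning point depends on the horospherical frequency, but the size of the region around it does not. At frequency $\lambda$ it has length $O(\log(2+\lambda))$, as we show in Section~\ref{s.model}. This is where negative curvature is used. It follows that the remainder can be estimated with absolute values on spectral intervals of length $1/\log(2+\lambda)$. In Section~\ref{s.estimates} we put such intervals together by the Rademacher--Menshov argument. Two standard steps, the separation of variables and the eigenfunction expansion on the line, are left to the Appendix.

\subsection{Notational conventions}

For a family $(h_t)$ of numbers indexed by a set of reals we write
$$\|h_t\|_{V^r}:=\sup_{K,\ t_0<\dots<t_K}\Big(\sum_{j=1}^K|h_{t_j}-h_{t_{j-1}}|^r\Big)^{1/r} .$$
We restrict the parameters to a fixed countable set, which we enlarge whenever convenient. No constant depends on this set. This loses nothing, since $S_Rf(x)$ is continuous in $R$. Indeed, we will see that $L$ and $\A$ have no eigenvalues. Hence $R\mapsto L^kS_Rf$ is continuous in $L^2(X)$ for every $k$, and elliptic regularity applies. On $T_q$ point evaluations are continuous on $\ell^2$.

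We fix $r>2$, and write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $r$. The Fourier transform on $\R$ is unitary, and
$$P_tg(u):=(2\pi)^{-1/2}\int_{-\infty}^t\widehat g(\lambda)e^{i\lambda u}\,d\lambda .$$
For functions of $(u,z)$, both act in the variable $u$.

\section{Some background on variation norms}

The following is the case $p=2$ of \cite[Theorem 1.2]{osttw2012}. It is the only deep result that we use.

\begin{theorem}\label{t.osttw}
For $g\in L^2(\R)$ we have $\big\|\,\|P_tg\|_{V^r}\big\|_{L^2(\R)}\lesssim\|g\|_{L^2(\R)}$.
\end{theorem}

\begin{lemma}\label{l.positive}
Let $T$ be a bounded linear operator on $L^2(Z)$ that preserves positivity. Let $(h_t)$ be a countable family in $L^2(Z)$ with $v:=\|h_t\|_{V^r}\in L^2(Z)$. Then $\|Th_t\|_{V^r}\le Tv$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $t_0<\dots<t_K$ and a vector $(c_j)$ in the unit ball of $\ell^{r'}$. The function $h=\sum_jc_j(h_{t_j}-h_{t_{j-1}})$ satisfies $|h|\le v$, hence $|Th|\le T|h|\le Tv$. Take the supremum over a countable dense set of vectors and over all choices of the $t_j$.
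\end{proof}

Let $\A_\Z G(n):=G(n-1)+G(n+1)$ on $\ell^2(\Z)$.

\begin{lemma}\label{l.integers}
For $G\in\ell^2(\Z)$ we have $\sum_n\|1_{(-\infty,t]}(\A_\Z)G(n)\|_{V^r}^2\lesssim\|G\|_{\ell^2}^2$.
\end{lemma}

\begin{proof}
Let $g\in L^2(\R)$ be the function with spectrum in $[-\pi,\pi]$ whose restriction to $\Z$ is $G$. Then $\|g\|_2=\|G\|_2$. For $|t|\le2$ the sequence $1_{(t,\infty)}(\A_\Z)G$ is the restriction of $(P_s-P_{-s})g$, where $s=\arccos(t/2)$ is monotone in $t$.

Choose a Schwartz function $\varphi$ such that $\varphi*h=h$ whenever $h$ has spectrum in $[-\pi,\pi]$, and put $v=\|P_sg\|_{V^r}$. By Minkowski's inequality the variation at $n$ is at most $2(|\varphi|*v)(n)$. By Cauchy--Schwarz,
$$\sum_n(|\varphi|*v)(n)^2\le\|\varphi\|_1\,\sup_u\sum_n|\varphi(n-u)|\ \|v\|_2^2 .$$
Now apply Theorem~\ref{t.osttw}.
\end{proof}

The next lemma combines the usual splitting into long and short variations \cite{jsw2008} with the variational Rademacher--Menshov inequality of Lewko and Lewko \cite{ll2012}. In it $(S_R)$ is any spectral family on an $L^2$ space.

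\begin{lemma}\label{l.split}
Let $t_0<\dots<t_K$ and $f=\sum_{k=1}^Kf_k$, where $f_k=(S_{t_k}-S_{t_{k-1}})f$. Then
\begin{equation}\label{e.split}
\|V_rf\|_2\ \lesssim\ \Big(\sum_k\|V_rf_k\|_2^2\Big)^{1/2}+\min\Big(\log(2K)\|f\|_2,\ \sum_k\|f_k\|_2\Big) .
\end{equation}
\end{lemma}

\begin{proof}
Each interval $(R_{j-1},R_j]$ in \eqref{e.Vr} splits into an interval with endpoints among the $t_k$ and at most two end pieces that contain no $t_k$ in their interior. Since $r>2$,
$$V_rf\le w+2\Big(\sum_k(V_rf_k)^2\Big)^{1/2},\qquad w:=\|S_{t_k}f\|_{V^2} .$$
Clearly $w\le\sum_k|f_k|$. For a dyadic interval $J$ of indices put $f_J=\sum_{k\in J}f_k$. Every interval of indices is a disjoint union of dyadic intervals, at most two of each length. Therefore
$$w\le\sqrt2\sum_{0\le l\le\log_2K}\Big(\sum_{|J|=2^l}|f_J|^2\Big)^{1/2} .$$
By orthogonality, each term of the outer sum has $L^2$ norm at most $\|f\|_2$.
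\end{proof}

\section{Estimates on trees}\label{s.tree}

\subsection{Horocyclic coordinates}

Fix an end of $T_q$. It determines a depth function $d:T_q\to\Z$ such that every vertex $v$ has one neighbor of depth $d(v)-1$ and $q$ neighbors of depth $d(v)+1$. Let $\Omega$ be the set of all other ends. Let $\Omega_v$ consist of those that are joined to the fixed end by a geodesic through $v$. We give $\Omega$ the measure for which $\Omega_v$ has mass $q^{-d(v)}$.

Let $E_n$ be the conditional expectation with respect to the partition $\{\Omega_v:d(v)=n\}$, and let $D_k=E_k-E_{k-1}$. For $h\in L^1\cap L^2$ we have $\|E_nh\|_2^2\le q^n\|h\|_1^2$. So $E_n\to0$ strongly as $n\to-\infty$, and $E_n=\sum_{k\le n}D_k$.

To $f\in\ell^2(T_q)$ we associate the sequence
$$(Uf)_n:=q^{n/2}\sum_{d(v)=n}f(v)1_{\Omega_v} .$$
Then $U$ is an isometry into $\ell^2(\Z;L^2(\Omega))$. Writing $F=Uf$, we have $F_n=E_nF_n$ and
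\begin{equation}\label{e.adjacency}
(U\A f)_n=\sqrt q\,\big(F_{n-1}+E_nF_{n+1}\big) .
\end{equation}
Thus $\A$ acts on each martingale difference as a half line operator. Decompositions of this kind are well known, see for instance \cite{af2000}.

\subsection{The dilation}

We reflect each martingale difference at its own endpoint. Define
$$(Jf)_n:=F_n-\sum_{k\ge n+2}D_kF_{2k-2-n} .$$
For each $k$, the sequence $n\mapsto D_k(Jf)_n$ equals $D_kF_n$ for $n\ge k$, and it is odd under $n\mapsto 2k-2-n$.

\begin{proposition}\label{p.dilation}
We have $\|Jf\|^2_{\ell^2(\Z;L^2(\Omega))}=2\|f\|_2^2$. For every bounded Borel function $m$,
\begin{equation}\label{e.dilation}
\big(U\,m(\A)f\big)_n=E_n\Big[\big(m(\sqrt q\,\A_\Z)Jf\big)_n\Big] .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from the orthogonality of the $D_k$. Next we show that
\begin{equation}\label{e.intertwine}
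J\A=\sqrt q\,\A_\Z J .
\end{equation}
Apply both sides to $f$ and then apply $D_k$. The two resulting sequences are odd under $n\mapsto2k-2-n$, so it suffices to compare them for $n\ge k$. There, by \eqref{e.adjacency}, both equal $\sqrt q\,(D_kF_{n-1}+D_kF_{n+1})$. For $n=k$ we use here that $D_kF_{k-1}=0=D_k(Jf)_{k-1}$.

From \eqref{e.intertwine} we get $Jm(\A)=m(\sqrt q\A_\Z)J$, first for polynomials and then for bounded Borel functions. Finally, $E_n(Jh)_n=(Uh)_n$ for every $h$, which gives \eqref{e.dilation}.
\end{proof}

In particular $\A$ has no eigenvalues, since $\A_\Z$ has none.

\subsection{Proof of Theorem~\ref{t.tree}}

For $\omega\in\Omega$ let $G^\omega=((Jf)_n(\omega))_{n\in\Z}$, and put
$$w_n(\omega):=\big\|1_{(-\infty,t]}(\sqrt q\,\A_\Z)G^\omega(n)\big\|_{V^r} .$$
By \eqref{e.dilation} and Lemma~\ref{l.positive} we have $(U\,V_rf)_n\le E_nw_n$. Lemma~\ref{l.integers} now gives
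$$\|V_rf\|_2^2\le\int_\Omega\sum_nw_n(\omega)^2\,d\omega\lesssim\int_\Omega\|G^\omega\|_{\ell^2}^2\,d\omega=2\|f\|_2^2 . \eqno\qed$$

\section{The model operator}\label{s.model}

\subsection{Description of the model operator}\label{s.description}

Let $Z$ be a $\sigma$-finite measure space with $L^2(Z)$ separable. Let $A=(A_1,A_2)$ be a pair of nonnegative self-adjoint operators on $L^2(Z)$ such that
\begin{itemize}
\item[(i)] the spectral measures of $A_1$ and $A_2$ commute;
\item[(ii)] the operators $e^{-tA_1}$ and $e^{-tA_2}$ preserve positivity for $t>0$;
\item[(iii)] $B:=A_1+A_2$ has trivial kernel.
\end{itemize}
The model operator is
\begin{equation}\label{e.model}
L=-\partial_u^2+e^uA_1+e^{2u}A_2\qquad\text{on }L^2(\R\times Z) .
\end{equation}
More precisely, we identify $L^2(Z)$ with a space on which $A_1$ and $A_2$ are multiplications by functions $\alpha_1,\alpha_2\ge0$. By (iii) we have $\alpha=(\alpha_1,\alpha_2)\neq0$ almost everywhere. Then $L$ is the direct integral of the operators
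$$H_\alpha=-\frac{d^2}{du^2}+W_\alpha(u),\qquad W_\alpha(u)=\alpha_1e^u+\alpha_2e^{2u} .$$
Replacing $\alpha$ by $A$ in a function of $\alpha$ refers to the joint functional calculus.

We define $S_R$ and $V_r$ by \eqref{e.SR} and \eqref{e.Vr}, and we will prove the estimates of Theorems~\ref{t.main} and~\ref{t.horo} for the model operator. Appendix~\ref{s.reduction} shows that this covers $X$.

\subsection{Estimates for the eigenfunctions}

Fix $\alpha\ne0$ and write $W=W_\alpha$. The expansion below is classical, and we check its normalization in Appendix~\ref{s.expansion}.

\begin{lemma}\label{l.expansion}
For $\lambda>0$ there are a real number $\theta_{\lambda,\alpha}$ and a real solution $\psi=\psi_{\lambda,\alpha}$ of $-\psi''+W\psi=\lambda^2\psi$, both measurable in $(\lambda,\alpha)$, with the following properties. The solution $\psi$ is square integrable near $+\infty$. With
$$\psi^0(u)=\psi^0_{\lambda,\alpha}(u):=\sqrt{2/\pi}\,\cos(\lambda u+\theta_{\lambda,\alpha}) ,$$
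the function $\psi-\psi^0$ and its derivative tend to zero at $-\infty$. The transform $\widetilde F(\lambda)=\int\psi_{\lambda,\alpha}F\,du$ extends to an isometry from $L^2(\R)$ into $L^2(0,\infty)$, under which $\sqrt{H_\alpha}$ becomes multiplication by $\lambda$, and
$$1_{[0,R]}(\sqrt{H_\alpha})F=\int_0^R\psi_{\lambda,\alpha}\widetilde F(\lambda)\,d\lambda .$$
\end{lemma}

It is essential that the next estimates are uniform in $\alpha$.

\begin{lemma}\label{l.remainder}
For all $\lambda>0$ and $u\in\R$ we have
\begin{align}
|\psi(u)-\psi^0(u)|&\le W(u)^{1/2}, \label{e.close1}\\
|\psi(u)-\psi^0(u)|&\le 2W(u)/\lambda\qquad\text{if } W(u)\le\lambda^2/2 . \label{e.close2}
\end{align}
The remainder $\rho_{\lambda,\alpha}:=\psi-e^{-W}\psi^0$ satisfies
\begin{equation}\label{e.remainder}
\int_\R|\rho_{\lambda,\alpha}(u)|^2\,du\lesssim\log(2+\lambda) .
\end{equation}
\end{lemma}

\begin{proof}
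We have $W'\ge W>0$, and hence $\int_{-\infty}^uW\le W(u)$. The energy
$$\mathcal E=(\psi')^2+(\lambda^2-W)\psi^2$$
satisfies $\mathcal E'=-W'\psi^2\le0$ and $\mathcal E(-\infty)=2\lambda^2/\pi\le\lambda^2$.

We claim that $\mathcal E\ge0$. On the half line where $W\ge2\lambda^2$ we have $(\psi^2)''\ge W\psi^2$. There $\psi^2$ is convex and integrable, hence nonincreasing, and so $W\psi^2$ is integrable. If $\mathcal E(u_1)=-c<0$ for some $u_1$, then $W\psi^2\ge c$ on $[u_1,\infty)$, a contradiction.

Thus $0\le\mathcal E\le\lambda^2$, and
\begin{equation}\label{e.virial}
\int_\R W\psi^2\le\int_\R W'\psi^2\le\lambda^2 .
\end{equation}
The bound on $\mathcal E$ and \eqref{e.virial} give, respectively,
\begin{equation}\label{e.tworegions}
\psi^2\le2\quad\text{on }\{W\le\lambda^2/2\},\qquad\int_{\{W\ge\lambda^2/2\}}\psi^2\le2 .
\end{equation}

Variation of constants, with the normalization at $-\infty$, yields
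$$\psi(u)-\psi^0(u)=\int_{-\infty}^u\frac{\sin\lambda(u-v)}{\lambda}\,W(v)\psi(v)\,dv .$$
Now \eqref{e.close1} follows from Cauchy--Schwarz and \eqref{e.virial}. Since $W$ is increasing, \eqref{e.close2} follows from the first bound in \eqref{e.tworegions}.

It remains to prove \eqref{e.remainder}. On $\{W\le1\}$ we have $|\rho_{\lambda,\alpha}|\le W^{1/2}+W\le2W^{1/2}$, so this region contributes at most $4$. On $\{W\ge1\}$ we estimate the two terms of $\rho_{\lambda,\alpha}$ separately. For the second,
$$\int_{\{W\ge1\}}e^{-2W}(\psi^0)^2\le\int_{\{W\ge1\}}e^{-2W}W'\le1 .$$
For the first, note that $(\log W)'\ge1$. So the set $\{1\le W\le\lambda^2/2\}$ has length at most $2\log(2+\lambda)$, and \eqref{e.tworegions} gives $\int_{\{W\ge1\}}\psi^2\le2+4\log(2+\lambda)$.
\end{proof}

\subsection{Decomposition of the partial sums}

Let $f\in L^2(\R\times Z)$. Applying the transform of Lemma~\ref{l.expansion} in each fiber gives a function $\lambda\mapsto\widetilde f(\lambda)\in L^2(Z)$ with $\int_0^\infty\|\widetilde f(\lambda)\|^2d\lambda=\|f\|_2^2$. In particular $L$ has no eigenvalues. Define $g_\pm\in L^2(\R\times Z)$ by
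$$\widehat{g_\pm}(\lambda):=1_{\lambda>0}\,e^{\pm i\theta_{\lambda,A}}\widetilde f(\lambda) .$$
These functions do not depend on $R$. Since $e^{\pm i\theta_{\lambda,A}}$ is unitary, $\|g_\pm\|_2=\|f\|_2$. Writing the cosine as a sum of two exponentials, we find
\begin{equation}\label{e.free}
M_Rf(u):=\int_0^R\psi^0_{\lambda,A}(u)\widetilde f(\lambda)\,d\lambda=P_Rg_+(u)+P_Rg_-(-u) .
\end{equation}
We apply Theorem~\ref{t.osttw} to $g_\pm(\cdot,z)$ for almost every $z\in Z$ and integrate in $z$. This gives
\begin{equation}\label{e.free-bound}
\big\|\,\|M_Rf\|_{V^r}\big\|_{L^2(\R\times Z)}\lesssim\|f\|_2 .
\end{equation}
Finally, Lemma~\ref{l.expansion} and the definition of $\rho_{\lambda,\alpha}$ give, for each $R$,
\begin{equation}\label{e.decomposition}
S_Rf(u)=e^{-e^uA_1}e^{-e^{2u}A_2}M_Rf(u)+\int_0^R\rho_{\lambda,A}(u)\widetilde f(\lambda)\,d\lambda .
\end{equation}
Both \eqref{e.free} and \eqref{e.decomposition} hold fiber by fiber, and hence in $L^2(\R\times Z)$. The last integral converges absolutely in that space, because \eqref{e.remainder} and Fubini's theorem show that
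\begin{equation}\label{e.remainder-op}
\|\rho_{\lambda,A}(\cdot)h\|_{L^2(\R\times Z)}\lesssim\log^{1/2}(2+\lambda)\,\|h\|_{L^2(Z)} .
\end{equation}

\section{Estimates for the model operator}\label{s.estimates}

\subsection{The basic range}

We begin with short spectral intervals.

\begin{proposition}\label{p.short}
Let $I\subset[0,M]$ be an interval with $|I|\le1/\log(2+M)$. If $f=1_I(\sqrt L)f$, then $\|V_rf\|_2\lesssim\|f\|_2$.
\end{proposition}

\begin{proof}
We use \eqref{e.decomposition}. For fixed $u$, the operator $e^{-e^uA_1}e^{-e^{2u}A_2}$ is a contraction on $L^2(Z)$ that preserves positivity and does not depend on $R$. By Lemma~\ref{l.positive} and \eqref{e.free-bound}, the $r$-variation of the first term has $L^2$ norm $\lesssim\|f\|_2$.

Since $\widetilde f$ vanishes outside $I$, the $r$-variation of the second term is at most
$$\int_I\big|\rho_{\lambda,A}(u)\widetilde f(\lambda)\big|\,d\lambda$$
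at almost every point of $\R\times Z$. By Minkowski's inequality, \eqref{e.remainder-op} and Cauchy--Schwarz, the $L^2$ norm of this function is
$$\lesssim\log^{1/2}(2+M)\int_I\|\widetilde f(\lambda)\|\,d\lambda\le\big(|I|\log(2+M)\big)^{1/2}\|f\|_2\le\|f\|_2 . \qedhere$$
\end{proof}

\subsection{Extending the range: proof of Theorem~\ref{t.main}}

Suppose that $f$ has spectrum in $[\Lambda,\Lambda+H]$. Divide this interval into $K=\lceil H\log(2+\Lambda+H)\rceil$ intervals of equal length. Proposition~\ref{p.short} applies to each of the resulting pieces $f_k$, and these are orthogonal. So the first alternative in \eqref{e.split} gives $\|V_rf\|_2\lesssim\log(2K)\|f\|_2$, which is \eqref{e.window}.

For general $f$, let $f_k$ be the part of $f$ with spectrum in $(2^{k-1}-1,2^k-1]$, for $k\ge1$. By \eqref{e.window} we have $\|V_rf_k\|_2\lesssim k\|f_k\|_2$. We apply the second alternative in \eqref{e.split} to $f_1+\dots+f_K$ and let $K\to\infty$. By monotone convergence and Cauchy--Schwarz,
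$$\|V_rf\|_2\lesssim\Big(\sum_kk^2\|f_k\|_2^2\Big)^{1/2}+\sum_k\|f_k\|_2\lesssim\Big(\sum_kk^2\|f_k\|_2^2\Big)^{1/2} .$$
The right hand side is comparable to $\|\log(2+\sqrt L)f\|_2$. This proves \eqref{e.main}. \qed

\subsection{Proof of Theorem~\ref{t.horo}}

In this subsection constants may also depend on $u_0$. Put $b(\alpha)=2+\alpha_1e^{u_0}+\alpha_2e^{2u_0}$. Then
\begin{equation}\label{e.Wb}
W_\alpha(u)\le b(\alpha)e^{u-u_0}\qquad\text{for }u\le u_0 .
\end{equation}
The spectral measures of $L$ and $A$ commute. So we may write $f=f'+f''$, where $f'$ has joint spectrum in $\{\lambda<b(\alpha)^4\}$ and $f''$ has joint spectrum in $\{\lambda\ge b(\alpha)^4\}$.

On the first set, $\log(2+\lambda)\lesssim\log(2+\alpha_1+\alpha_2)$. Hence \eqref{e.main} gives
$$\|V_rf'\|_2\lesssim\|\log(2+B)f\|_2 .$$

On the second set we have $\lambda\ge16$, and $W_\alpha(u)\le\lambda^{1/4}\le\lambda^2/2$ for $u\le u_0$. By \eqref{e.close2} and \eqref{e.Wb},
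$$|\psi_{\lambda,\alpha}(u)-\psi^0_{\lambda,\alpha}(u)|\le2\lambda^{-3/4}e^{u-u_0}\qquad\text{for }u\le u_0 .$$
Here no cutoff is needed, and we write
$$S_Rf''(u)=M_Rf''(u)+\int_0^R\big(\psi_{\lambda,A}(u)-\psi^0_{\lambda,A}(u)\big)\widetilde{f''}(\lambda)\,d\lambda .$$
The first term is controlled by \eqref{e.free-bound}. As in the proof of Proposition~\ref{p.short}, the $r$-variation of the second term has norm in $L^2(\{u\le u_0\})$ at most a constant times
$$\int_{16}^\infty\lambda^{-3/4}\|\widetilde{f''}(\lambda)\|\,d\lambda\lesssim\|f\|_2 .$$
This proves the inequality.

If $\log(2+B)f\in L^2$, then $V_rf$ is finite almost everywhere, since $u_0$ is arbitrary. So $S_Rf$ converges almost everywhere as $R\to\infty$. The limit is $f$, because $S_Rf\to f$ in $L^2$. \qed

\appendix

\section{Reduction to the model operator}

\subsection{Horospherical coordinates}\label{s.reduction}

We recall the standard description of a Damek--Ricci space, see \cite{ady1996}. Up to a scaling of the metric, it includes all rank one symmetric spaces of noncompact type.

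One has $X=\R\times N$, where $N$ is a group of Heisenberg type, or $\R^{n-1}$ in the case of $\H^n$. The Lie algebra of $N$ is $\mathfrak v\oplus\mathfrak z$, with $\mathfrak z$ central and with $\mathfrak v=0$ for $\H^n$. Let $X_i$ and $Y_j$ be the left invariant vector fields given by orthonormal bases of $\mathfrak v$ and $\mathfrak z$, and let $Q=\frac12\dim\mathfrak v+\dim\mathfrak z$. The Riemannian measure is $e^{-Qu}\,du\,dz$, and the Laplace--Beltrami operator is
$$\Delta=\partial_u^2-Q\partial_u+e^u\sum_iX_i^2+e^{2u}\sum_jY_j^2 .$$
The operator in the introduction is $L=-\Delta-Q^2/4$. We put
$$A_1=-\sum_iX_i^2,\qquad A_2=-\sum_jY_j^2,\qquad B=A_1+A_2 .$$

The semigroups of $A_1$ and $A_2$ are convolutions with probability measures on $N$, and those of $A_2$ are supported in the center. This gives properties (i) and (ii) of Section~\ref{s.description}. A function in the kernel of $B$ is constant, so (iii) holds as well.

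Multiplication by $e^{-Qu/2}$ is unitary from $L^2(X)$ onto $L^2(\R\times N)$. On $C_c^\infty$ it conjugates $-\Delta-Q^2/4$ into the operator \eqref{e.model}. As $X$ is complete, $\Delta$ is essentially self-adjoint on $C_c^\infty$, so the two self-adjoint operators agree. This multiplication commutes with $B$, and with taking the variation at each point. Hence the estimates for the model operator imply Theorems~\ref{t.main} and~\ref{t.horo}.

\subsection{Proof of Lemma~\ref{l.expansion}}\label{s.expansion}

Since $W>0$, the operator $H_\alpha$ is essentially self-adjoint on $C_c^\infty(\R)$, is nonnegative, and has trivial kernel. Fix a compact interval $I\subset(0,\infty)$. Choose $u_1$ such that $W>\lambda^2+1$ on $[u_1,\infty)$ for all $\lambda\in I$.

For complex $k$ near $I$, the equation $-\phi''+W\phi=k^2\phi$ has a unique solution that is square integrable on $[u_1,\infty)$ and satisfies $\phi(u_1)=1$. It is analytic in $k$, and for $k\in I$ it is real and positive on $[u_1,\infty)$.

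As $W$ decays exponentially at $-\infty$, for $\operatorname{Im}k\ge0$, $k\neq0$, there is also a Jost solution $\chi$, continuous in $k$. It satisfies $e^{iku}\chi\to1$ and $e^{iku}\chi'\to-ik$ as $u\to-\infty$. For $k=\lambda\in I$ we have $\phi=a\chi+\overline{a\chi}$ with $a\ne0$. Hence $\chi\phi'-\chi'\phi=2i\lambda\overline a\neq0$.

It follows that the kernel of $(H_\alpha-k^2)^{-1}$ extends continuously from $\operatorname{Im}k>0$ to $k=\lambda\in I$. For $v\le u$ its boundary value $G$ satisfies
$$G(u,v)=\frac{i\,\chi(v)\phi(u)}{2\lambda\overline a},\qquad\operatorname{Im}G(u,v)=\frac{\phi(v)\phi(u)}{4\lambda|a|^2} .$$
By Stone's formula, the spectral measure of $\sqrt{H_\alpha}$ on $I$ has the kernel
$$\frac1\pi\operatorname{Im}G(u,v)\,2\lambda\,d\lambda=\psi(u)\psi(v)\,d\lambda,\qquad\psi:=\frac{\phi}{\sqrt{2\pi}\,|a|} .$$
The function $\psi$ has the stated behavior at $-\infty$, with $\theta_{\lambda,\alpha}=-\arg a$. It does not depend on the choice of $u_1$. Both $\phi$ and $\chi$ are limits of solutions of problems on finite intervals, so they are measurable in the parameters.

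Letting $I$ exhaust $(0,\infty)$, we obtain
$$\langle m(\sqrt{H_\alpha})F_1,F_2\rangle=\int_0^\infty m(\lambda)\widetilde{F_1}(\lambda)\overline{\widetilde{F_2}(\lambda)}\,d\lambda$$
for bounded Borel $m$ and $F_1,F_2\in C_c^\infty(\R)$. This gives the isometry and the diagonalization of $\sqrt{H_\alpha}$. The formula for $1_{[0,R]}(\sqrt{H_\alpha})F$ follows by Fubini's theorem, since $|\psi|\le1+W^{1/2}$ by \eqref{e.close1}. Note that the proof of \eqref{e.close1} uses only the differential equation and the behavior of $\psi$ at $\pm\infty$. \qed

\end{document}
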